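# Exact Barrier Resilience for Objects of Bounded Overlap in the Plane

Claude

*Autonomous unpublished manuscript*

## Abstract

The **barrier resilience** problem asks, given two points $s,t$ and $n$ connected objects in the plane, for the fewest objects whose removal leaves a path from $s$ to $t$. It is the counterpart of point-separation, which asks for the fewest objects that block all such paths. Point-separation is solvable in polynomial time. Barrier resilience is NP-hard for line segments, and its complexity for unit disks has been open since 2005. Even for unit disks of constant ply, the best polynomial-time result was an approximation scheme.

We give a deterministic exact algorithm running in $2^{O(\Delta)}n^{O(1)}$ time for arbitrary connected objects, each intersecting at most $\Delta$ others. The bound does not depend on the size of the solution. Consequently, barrier resilience is in P for unit disks, and for similarly sized fat objects, whenever the ply is $O(\log n)$. With high probability, this includes random sensor deployments of up to logarithmic density. For general objects, the dependence on $\Delta$ is optimal under the Exponential Time Hypothesis.

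## 1 Introduction

Let $\mathcal C$ be a set of $n$ objects in the plane. A subset of $\mathcal C$ is a **barrier** if every path from $s$ to $t$ meets one of its members. The **point-separation** problem asks for a smallest barrier. The **barrier resilience** problem asks for a smallest set that hits every barrier. Equivalently, it asks for a path from $s$ to $t$ that meets the fewest distinct objects. We denote this minimum by OPT.

Both problems arise when a site is guarded by sensors. Point-separation gives the number of sensors needed to detect every intruder. Barrier resilience gives the number that must fail before an intruder can pass unseen.

Point-separation reduces to shortest paths [5, 13, 19]. Lynch and Spalding-Jamieson [15] recently gave subquadratic approximation algorithms for it, and name barrier resilience as one of its applications. Much less is known about barrier resilience. A path pays only once for an object that it visits twice, so an optimal path may spiral around $s$ and reuse objects from its previous turn.

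Kumar, Lai and Arora [14] introduced the problem for unit disks. They solved it by a minimum cut when the path has to cross a strip. For two points in the plane, the complexity for unit disks has remained open [4, 9, 11], although constant-factor approximations are known [3, 6]. Korman, Löffler, Silveira and Strash [11] considered bounded **ply**, which is the largest number of objects sharing a point. They gave an approximation scheme for unit disks, and for similarly sized fat objects, under this restriction.

For general connected objects the problem is NP-hard [1, 11, 20]. It has a constant-factor approximation [12] and is fixed-parameter tractable in OPT [9], with running time $2.3146^{\mathrm{OPT}}n^{O(1)}$ [13]. For constant ply there is also an exact algorithm that is exponential in the square root of the size of the arrangement [8].

### 1.1 Our Results

The **overlap** $\Delta$ of $\mathcal C$ is the largest number of other objects that a single object intersects. We solve barrier resilience exactly in $2^{O(\Delta)}n^{O(1)}$ time. Table 1 lists the consequences, and the theorems are stated in Section 5.1.

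| Object type | Our exact algorithm | Previously, in polynomial time |
|---|---|---|
| Unit disks, constant ply | $n^{O(1)}$ | $(1+\varepsilon)$-approximation [11] |
| Unit disks, ply $O(\log n)$ | $n^{O(1)}$ | $1.5$-approximation [6] |
| Similarly sized $\beta$-fat objects, ply $\rho$ | $2^{O(\beta^2\rho)}n^{O(1)}$ | $(1+\varepsilon)$-approximation for constant $\beta,\rho$ [11] |
| Connected objects, overlap $\Delta$ | $2^{O(\Delta)}n^{O(1)}$ | $O(1)$-approximation [12] |

*Table 1: Algorithms for barrier resilience. All of our algorithms are deterministic.*

**Limits.** Under the Exponential Time Hypothesis (ETH), barrier resilience has no $2^{o(n)}$-time algorithm [8]. Since $\Delta<n$, our running time cannot be improved to $2^{o(\Delta)}n^{O(1)}$ for general objects.

The NP-hardness result in [11] is stated for fat objects of bounded ply. Ply alone does not bound the overlap, since a large object can meet many small ones. Our results show that, unless P = NP, hard instances of fat objects cannot have both constant ply and a constant size ratio.

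We do not settle the problem for unit disks of unrestricted ply. We have also not optimized the constant exponent of $n$.

**The algorithm.** There are four components.

- In Section 2, we recall how to phrase the problem as labelling an intersection graph.
- In Section 3, we group the objects into bands by their *exact* resilience from $s$. An optimal solution has $O(\Delta)$ objects in each band, while every path meets $\Omega(\Delta)$. Using point-separation as a subroutine, we find polynomially many barriers in each band, one of which loses only $O(1)$ members.
- The solution may still remove $\Theta(\Delta)$ objects that touch this barrier, and guessing them would take $n^{\Theta(\Delta)}$ time. In Section 4, we reduce the number of guesses to $2^{O(\Delta)}n^{O(1)}$.
- In Section 5, we join consecutive bands by dynamic programming. The exact resilience values that define the bands are computed by the same procedure, in increasing order.

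Several ingredients come from earlier work. Slicing by distance goes back to Baker [2]. Cutting along a barrier and its neighbours is the division step of Lynch and Spalding-Jamieson [15], who follow Reif [18]. Guessing labels on a known transversal is due to Reed, Smith and Vetta [17], and important separators are due to Marx [16].

## 2 Reduction to Labellings

Objects are compact and path-connected. We assume that their arrangement can be computed in polynomial time, as it can for disks, polygons and polylines. We take $\Delta\ge1$. A **solution** is a set $S\subseteq\mathcal C$ such that $\mathcal C\setminus S$ is not a barrier.

**A simplifying assumption.** Objects containing $s$ belong to every solution, so we remove them in advance. We do allow objects to contain $t$, because the algorithm will move $t$.

**The parity graph.** We use the framework of Kumar, Lokshtanov, Saurabh, Suri and Xue. Each edge $e$ of a multigraph is given a parity $\lambda(e)\in\{0,1\}$, and a cycle is **odd** if its parities sum to $1$ modulo $2$. Loops and cycles of two parallel edges are allowed.

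**Proposition 1 ([13, Theorem 1 and Section 3]).** *In polynomial time, one can compute a multigraph $G$ with parities on the vertex set $\mathcal C$ with the following properties. Two distinct objects are adjacent if and only if they intersect. A set $C\subseteq\mathcal C$ is a barrier if and only if $G[C]$ contains an odd cycle.*

An object that is a barrier by itself is given an odd loop.

A **labelling** of $Y\subseteq\mathcal C$ is a map $\varphi:Y\to\{0,1,\bot\}$. Objects mapped to $\bot$ are **removed**, and the others are **kept**. The labelling is **valid** if every edge $e=uv$ of $G[Y]$ with both ends kept satisfies
$$\varphi(u)+\varphi(v)\equiv\lambda(e)\pmod 2.$$
A multigraph has a valid labelling with nothing removed exactly when it has no odd cycle. Hence the solutions are exactly the removed sets of valid labellings of $\mathcal C$.

**The homology cover.** The graph $\overline G$ has two copies $c^0,c^1$ of each object $c$. For each edge $e=uv$ of $G$ and each $b\in\{0,1\}$, it has the edge $u^bv^{b+\lambda(e)}$, with superscripts taken modulo $2$. This is the graph-theoretic form of the homology cover used in [15, 19]. We write $\overline G[Y]$ for the subgraph induced by all copies of objects in $Y$.

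### 2.1 Three Known Tools

**Lemma 2.** *Let $Y'\subseteq Y\subseteq\mathcal C$, and let $\psi$ be a labelling of $Y'$. In $2^{O(k)}n^{O(1)}$ time, one can find a valid extension of $\psi$ to $Y$ that removes the fewest objects of $Y\setminus Y'$, or report that no valid extension removes at most $k$ of them.*

*Proof.* A minimum set hitting all odd cycles can be found in $2^{O(k)}n^{O(1)}$ time if its size is at most $k$ [13, 17]. We reduce to this problem.

Check that $\psi$ is valid, and delete its removed objects. Replace its kept objects by one vertex $z$. An edge $e$ from a kept $u\in Y'$ to $v\notin Y'$ becomes an edge $zv$ of parity $\lambda(e)+\psi(u)$. Finally, replace $z$ by $k+1$ twins, joined pairwise by edges of parity $0$.

A hitting set of size at most $k$ misses some twin. A minimum one therefore contains no twin, since all twins can be given the same label. After flipping all labels if necessary, that label is $0$, and the remaining labels extend $\psi$. ∎

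**Proposition 3 ([12, 13]).** *There is an absolute constant $\alpha$ with the following property. Let $Y\subseteq\mathcal C$, and suppose that at least $q$ objects are needed to hit all odd cycles of $G[Y]$. In polynomial time, one can compute a family of odd cycles of $G[Y]$ with positive weights of total at least $q/\alpha$, such that the cycles through any one object have total weight at most $1$.*

The cited papers prove that the linear program for hitting odd cycles has constant integrality gap for connected objects in the plane. The family above is an optimal dual solution of polynomial support, which the ellipsoid method provides [10]. The separation oracle finds a minimum-weight odd cycle, so it is weighted point-separation.

For disjoint vertex sets $T^+,T^-$ of a graph, a **separator** is a set of vertices outside $T^+\cup T^-$ that meets every path between them. Its **reach** is the set of vertices still connected to $T^+$ after it is deleted.

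**Proposition 4 (important separators [7, 16]).** *In $4^pn^{O(1)}$ time, one can compute a family of at most $4^p$ separators, each of size at most $p$, such that the reach of every separator of size at most $p$ is contained in the reach of some member of the family.*

## 3 Levels and Rings

For a point $x$, let $d(x)$ be the smallest number of objects met by a path from $s$ to $x$. Thus $d(s)=0$ and $d(t)=\mathrm{OPT}$. Fix a **canonical point** $x_c$ in each object $c$, and call $d(x_c)$ the **level** of $c$. Levels do not depend on $t$. We write $\mathcal C[a,b]$ for the set of objects with level in $[a,b]$.

We will use the following facts repeatedly.

**Observation 5.**

1. *If a path from $x$ to $y$ meets $m$ objects that do not contain $x$, then $d(y)\le d(x)+m$.*
2. *The values of $d$ at two points of one object differ by at most $\Delta$.*
3. *Every point lies in at most $\Delta+1$ objects.*
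4. *Every point $y$ on an optimal path from $s$ to $x$ has $d(y)\le d(x)$.*

The second fact follows from the first, applied to a path inside the object.

The next two lemmas show that an optimal solution uses about one object per level.

**Lemma 6.** *Let $1\le a\le b<d(t)$ be integers. Every path from $s$ to $t$ meets at least $b-a-3\Delta+1$ objects of $\mathcal C[a,b]$.*

*Proof.* Let $q$ be the first point of the path that is $t$ or lies in an object of level greater than $b$. Let $p$ be the last point, not after $q$, that is $s$ or lies in an object of level less than $a$. These points exist because the objects are closed. They satisfy
$$d(q)\ge b+1-\Delta,\qquad d(p)\le a-1+\Delta.$$
Every object met strictly between $p$ and $q$ belongs to $\mathcal C[a,b]$. Suppose there are $m$ of them. At most $\Delta+1$ objects contain $q$, so $d(q)\le d(p)+m+\Delta+1$. Hence $m\ge b-a-3\Delta+1$. ∎

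**Lemma 7.** *If $S$ is an optimal solution and $a\le b$, then $|S\cap\mathcal C[a,b]|\le b-a+3\Delta+1$.*

*Proof.* Let $P$ be a path from $s$ to $t$ that meets exactly the objects of $S$. We may assume that it meets an object of $\mathcal C[a,b]$.

Let $q$ be the first point of $P$ in an object of level at least $a$. The part of $P$ up to $q$ meets at least $d(q)\ge a-\Delta$ objects. At most $\Delta+1$ of them contain $q$, and the others have level less than $a$. So $S$ has at least $a-2\Delta-1$ objects of level less than $a$.

Let $p$ be the last point of $P$ in an object of level at most $b$. Then $d(p)\le b+\Delta$, and every object met after $p$ has level greater than $b$. Take an optimal path to $p$ and then continue along $P$. This path meets at least $d(t)=|S|$ objects. So $S$ has at least $|S|-b-\Delta$ objects of level greater than $b$.

Subtracting both counts from $|S|$ gives the claim. ∎

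**Bands and rings.** Fix an integer $j$ with $0\le j\le d(t)$, and set
$$a_i=8\Delta i,\qquad b_i=a_i+4\Delta.$$
Let $r$ be the number of indices $i\ge1$ with $b_i<j$, so that $j\le b_{r+1}$. For $1\le i\le r$, **band** $i$ is the set $\mathcal C_i=\mathcal C[a_i,b_i]$. To determine the bands, it suffices to know the levels that are less than $j$.

A **ring** of band $i$ is an odd cycle $R$ of $G[\mathcal C_i]$. Write $\bigcup R$ for the union of its objects. This set is path-connected and meets every path from $s$ to $t$. Each of its points $x$ satisfies
$$a_i-\Delta\le d(x)\le b_i+\Delta. \tag{1}$$
Let $h=\lfloor7\alpha\rfloor$, which is an absolute constant.

**Lemma 8.** *Given band $i$, one can compute in polynomial time a family $\mathcal R_i$ of its rings such that, for every optimal solution $S$, some $R\in\mathcal R_i$ has $|R\cap S|\le h$.*

*Proof.* By Lemma 6, every path from $s$ to $t$ meets at least $\Delta+1$ objects of $\mathcal C_i$. By Proposition 1, at least $\Delta+1$ objects are then needed to hit all odd cycles of $G[\mathcal C_i]$.

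Let $\mathcal R_i$ be the family from Proposition 3, with weights $y_R$. Then $\sum_R y_R\ge(\Delta+1)/\alpha$. By Lemma 7,
$$\sum_R y_R\,|R\cap S|\le|S\cap\mathcal C_i|\le7\Delta+1.$$
The weighted average of $|R\cap S|$ is therefore less than $7\alpha$. ∎

**Cutting along rings.** For a ring $R$, we define three sets.

- $U(R)$ is the set of points reachable from $s$ without meeting $\bigcup R$. It does not contain $t$.
- $V(R)$ is the set of objects contained in $U(R)$.
- $B(R)$ is the set of objects that meet $\bigcup R$, including the members of $R$.

Objects are path-connected, so every object that meets $U(R)$ belongs to $V(R)\cup B(R)$. In particular, this holds for every neighbour of an object of $V(R)$.

We add dummy rings $R_0$ and $R_{r+1}$, which have no members. They satisfy $B(R_0)=B(R_{r+1})=V(R_0)=\emptyset$ and $V(R_{r+1})=\mathcal C$. They are the only elements of $\mathcal R_0$ and $\mathcal R_{r+1}$, respectively.

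For rings $R,R'$ of consecutive bands, the **slab** between them is
$$W(R,R')=V(R')\setminus\bigl(V(R)\cup B(R)\bigr).$$
When one ring $R_i$ has been chosen in each band, we abbreviate $V_i=V(R_i)$, $B_i=B(R_i)$ and $W_i=W(R_i,R_{i+1})$.

**Lemma 9.** *For any choice of one ring in each band, the sets $W_0,B_1,W_1,\dots,B_r,W_r$ partition $\mathcal C$. Every edge of $G$ has both ends in $B_i\cup W_i\cup B_{i+1}$ for some $0\le i\le r$.*

*Proof.* We first show that $V_i\cup B_i\subseteq V_{i+1}$. This is immediate for $i=0$ and $i=r$, so let $1\le i<r$.

By (1), every point $x$ of an object of $B_i$ has
$$d(x)\le b_i+2\Delta<a_{i+1}-\Delta.$$
An optimal path to $x$ therefore avoids $\bigcup R_{i+1}$. Hence $B_i\subseteq V_{i+1}$, and in particular $\bigcup R_i\subseteq U(R_{i+1})$.

The set $\bigcup R_{i+1}$ is path-connected and disjoint from $\bigcup R_i$. So it is either contained in $U(R_i)$ or disjoint from it. Suppose that it is contained in $U(R_i)$. Follow any path from $t$ to $s$ until it first meets $\bigcup R_i$. This part of the path avoids $U(R_i)$, so it avoids $\bigcup R_{i+1}$. It also ends in $U(R_{i+1})$. This gives $t\in U(R_{i+1})$, a contradiction.

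Thus $U(R_i)$ avoids $\bigcup R_{i+1}$. It follows that $U(R_i)\subseteq U(R_{i+1})$, and so $V_i\subseteq V_{i+1}$.

We conclude that $V_{i+1}$ is the disjoint union of $V_i$, $B_i$ and $W_i$, which gives the partition. For an edge $uv$, let $u$ be the end that comes first in the order of the parts, and say $u\in B_i\cup W_i$. Then $u\in V_{i+1}$, so $v\in V_{i+1}\cup B_{i+1}$. Since $v$ does not come before $u$, we have $v\in B_i\cup W_i\cup B_{i+1}$. ∎

**Lemma 10.** *Suppose that $d(t)=j$, and let $S$ be an optimal solution. For any choice of rings, $|S\cap B_i|\le12\Delta$ and $|S\cap W_i|\le14\Delta$ for all $i$.*

*Proof.* The objects of $B_i$ have levels in $[a_i-2\Delta,\,b_i+2\Delta]$. Lemma 7 gives $|S\cap B_i|\le11\Delta+1\le12\Delta$.

Let $P$ be a path from $s$ to $t$ that meets exactly the objects of $S$, and let $1\le i\le r$. Up to and including its first point on $\bigcup R_i$, the path meets only objects of $V_i\cup B_i$. By (1),
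$$|S\cap(V_i\cup B_i)|\ge a_i-\Delta. \tag{2}$$
Let $p$ be the last point of $P$ on $\bigcup R_i$. From $p$ onwards, $P$ avoids $U(R_i)$, so it meets no object of $V_i$. Hence $|S|\le d(p)+|S\setminus V_i|$, and (1) gives
$$|S\cap V_i|\le b_i+\Delta. \tag{3}$$
Inequality (2) also holds for $i=0$. Inequality (3) also holds for $i=r+1$, because $|S|=j\le b_{r+1}$. Therefore
$$|S\cap W_i|\le(b_{i+1}+\Delta)-(a_i-\Delta)=14\Delta.\qquad∎$$

## 4 Listing the Labellings Around a Ring

A **state** of band $i$ is a pair $(R,\psi)$, where $R\in\mathcal R_i$ and $\psi$ is a valid labelling of $B(R)$. In this section, we compute a short list of states that includes one used by an optimal solution.

The idea is as follows. An object is in an optimal solution only because it would otherwise close an odd cycle. If the object also touches a ring with known labels, then one of its copies in $\overline G$ is adjacent to both sides of a small cut. No separator can be pushed past such a copy, so Proposition 4 finds it.

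Set $K=64\Delta$.

**Algorithm 1: Listing the states of band $i$.** Perform the following steps for each triple $(R^-,R,R^+)\in\mathcal R_{i-1}\times\mathcal R_i\times\mathcal R_{i+1}$. To *guess* means to try every possibility.

1. Let $Y=B(R^-)\cup W(R^-,R)\cup B(R)\cup W(R,R^+)\cup B(R^+)$. Use Lemma 2 to find a set $X\subseteq Y$ of size at most $K$ that hits all odd cycles of $G[Y]$. Skip the triple if there is none.
2. For each non-dummy ring of the triple, guess between $1$ and $h$ members to be removed. The other members form at most $h$ paths. Guess one label on each path, and extend it along the path according to the parities.
3. Let $M$ consist of $X$, the members of the three rings, and all objects that intersect a removed ring member. Guess a value in $\{0,1,\bot\}$ for each object of $M$ that has no value yet. Call the resulting labelling $\tau$, and let $T$ be its set of kept objects.
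4. Apply Proposition 4 to $\overline G[Y]$, with $p=2K$ and
$$T^+=\{v^{\tau(v)}:v\in T\},\qquad T^-=\{v^{1-\tau(v)}:v\in T\}.$$
Guess a separator $\Sigma$ from the resulting family. Guess a set $A\subseteq B(R)\setminus M$ of objects that each have a copy in $\Sigma$.
5. Define $\psi$ on $B(R)$ as follows. It equals $\tau$ on $M\cap B(R)$, and it equals $\bot$ on $A$. Every other object of $B(R)$ is adjacent to a kept member of $R$, and receives the label required by one such edge. Output $(R,\psi)$ if $\psi$ is valid.

Let $\mathcal L_i$ be the list of states that are output.

**Proposition 11.** *Algorithm 1 runs in $2^{O(\Delta)}n^{O(1)}$ time. Suppose that $d(t)=j$, and let $\varphi$ be a valid labelling of $\mathcal C$ whose removed set $S$ is optimal. Choose rings $R_i\in\mathcal R_i$ with $|R_i\cap S|\le h$. Then $(R_i,\varphi|_{B_i})\in\mathcal L_i$ for every $1\le i\le r$.*

*Proof.* There are polynomially many triples. Step 2 has $n^{O(1)}$ outcomes, since $h$ is a constant. Step 3 has at most $3^{K+3h\Delta}$ outcomes, and Step 4 has at most $4^{2K}2^{2K}$. This gives the running time.

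Now consider the triple $(R_{i-1},R_i,R_{i+1})$. By Lemma 10,
$$|S\cap Y|\le3\cdot12\Delta+2\cdot14\Delta=K.$$
The set $S\cap Y$ hits all odd cycles of $G[Y]$, so Step 1 finds a set $X$. Every non-dummy ring is an odd cycle, so it has at least one removed member. Hence some outcome of Steps 2 and 3 has $\tau=\varphi|_M$. Fix this outcome.

By the definition of $M$, we have the following property.

> (∗) Every object of $(B_{i-1}\cup B_i\cup B_{i+1})\setminus M$ is adjacent to a kept member of one of the three rings, and hence to an object of $T$.

Let $\overline S$ consist of both copies of every object of $S\cap Y$. Let $Z$ be the set of vertices connected to $T^+$ in $\overline G[Y]-\overline S$. Since $\varphi$ is valid, $Z$ consists exactly of the copies $v^{\varphi(v)}$ for which $v$ is connected to $T$ in $G[Y]-S$. In particular, $Z$ is disjoint from $T^-$. So $\overline S$ is a separator of size at most $2K$, with reach $Z$. By Proposition 4, some guess of $\Sigma$ has a reach that contains $Z$. Fix this guess.

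**Claim.** *If $c\in(S\cap B_i)\setminus M$, then both copies of $c$ have a neighbour in $Z$.*

The set $S\setminus\{c\}$ is not a solution, so $G$ has an odd cycle $Q$ with $Q\cap S=\{c\}$. This cycle is not a loop, because a loop at $c$ would put $c$ in $X\subseteq M$. Let $e=cu$ and $f=cv$ be the two edges of $Q$ at $c$, where possibly $u=v$. Both $u$ and $v$ lie in $Y$ by Lemma 9. We show that both are connected to $T$ in $G[Y]-S$.

- Suppose that $Q\subseteq Y$. Then $X$ contains a vertex of $Q$. This vertex is not $c$, so it is kept and belongs to $T$. The path $Q-c$ connects it to $u$ and to $v$.
- Suppose that $Q\not\subseteq Y$. Walk along $Q$ from $c$, in either direction. By Lemma 9, the walk reaches an object of $B_{i-1}\cup B_{i+1}$ before it leaves $Y$. This object is not $c$, so it is kept. By (∗), it belongs to $T$ or is adjacent to an object of $T$.

Thus $u^{\varphi(u)}$ and $v^{\varphi(v)}$ both lie in $Z$. The labelling $\varphi$ is valid along the path $Q-c$, and $Q$ is odd, so
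$$\varphi(u)+\lambda(e)\not\equiv\varphi(v)+\lambda(f)\pmod 2.$$
These two vertices of $Z$ are therefore adjacent to different copies of $c$. This proves the claim.

Let $c\in(S\cap B_i)\setminus M$. By (∗), $c$ is adjacent to some $w\in T$. So one copy of $c$ is adjacent to $w^{1-\tau(w)}\in T^-$. By the claim, the same copy is adjacent to a vertex of $Z$, which lies in the reach of $\Sigma$. Since $\Sigma$ is a separator, it must contain this copy.

It follows that Step 4 tries $A=(S\cap B_i)\setminus M$. For this choice, Step 5 gives every remaining object of $B_i$ its label under $\varphi$, because $\varphi$ is valid. Hence $(R_i,\varphi|_{B_i})$ is output. ∎

## 5 Dynamic Programming

We now join the states of consecutive bands. We first assume that the lower levels are known, and then remove this assumption in Section 5.1.

**Proposition 12.** *Suppose that we are given an integer $j$ with $0\le j\le d(t)$, and all objects of level less than $j$ together with their levels. In $2^{O(\Delta)}n^{O(1)}$ time, one can decide whether $d(t)=j$, and find an optimal solution if so.*

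*Proof.* Compute $G$, the bands, the families $\mathcal R_i$ and the lists $\mathcal L_i$. Let $\mathcal L_0$ and $\mathcal L_{r+1}$ each consist of the corresponding dummy ring with the empty labelling.

Build a layered directed graph with layers $\mathcal L_0,\dots,\mathcal L_{r+1}$. For $(R,\psi)\in\mathcal L_i$ and $(R',\psi')\in\mathcal L_{i+1}$, apply Lemma 2 with $k=14\Delta$ to extend $\psi\cup\psi'$ to
$$B(R)\cup W(R,R')\cup B(R').$$
If an extension is found, add an arc between the two states. Its length is the number of objects that the extension removes from $W(R,R')\cup B(R')$. Then compute a shortest path from the first layer to the last. All of this takes $2^{O(\Delta)}n^{O(1)}$ time.

Any path through the layers chooses one ring in each band. By Lemma 9, the extensions on its arcs combine into a valid labelling of $\mathcal C$. The number of removed objects equals the length of the path. So every such path has length at least $d(t)$.

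Conversely, suppose that $d(t)=j$. Fix a valid labelling $\varphi$ whose removed set $S$ is optimal, and choose rings by Lemma 8. By Proposition 11, the states $(R_i,\varphi|_{B_i})$ are all listed. By Lemma 10, consecutive ones are joined by arcs, and the $i$th arc has length at most $|S\cap(W_i\cup B_{i+1})|$. These lengths sum to at most $|S|=j$.

Therefore $d(t)=j$ if and only if there is a path of length $j$, and such a path gives an optimal solution. ∎

### 5.1 Main Theorems

**Theorem 13.** *Let $s$ and $t$ be points in the plane, and let $\mathcal C$ be a set of $n$ connected objects, each intersecting at most $\Delta$ others. Barrier resilience can be solved exactly and deterministically in $2^{O(\Delta)}n^{O(1)}$ time.*

*Proof.* Call $t$ and the $n$ canonical points the **targets**. We proceed in rounds $j=0,1,\dots,n$. At the start of round $j$, we know $d(y)$ for exactly those targets $y$ with $d(y)<j$. This holds vacuously for $j=0$.

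In round $j$, we therefore know all objects of level less than $j$, together with their levels. Every unfinished target $y$ has $d(y)\ge j$. Levels do not depend on the target, so we may apply Proposition 12 with $y$ in place of $t$. This identifies all targets with $d(y)=j$, and restores the invariant.

Since $d(t)\le n$, some round finishes $t$ and returns an optimal solution. Proposition 12 is applied at most $(n+1)^2$ times. ∎

A set of connected objects is **similarly sized and $\beta$-fat** if each object contains a unit disk and is contained in the concentric disk of radius $\beta$. Unit disks are the case $\beta=1$.

**Theorem 14.** *For $n$ similarly sized $\beta$-fat objects of ply $\rho$, barrier resilience can be solved exactly in $2^{O(\beta^2\rho)}n^{O(1)}$ time. In particular, for unit disks it is solvable in polynomial time when the ply is $O(\log n)$, and in quasi-polynomial time when the ply is polylogarithmic.*

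*Proof.* An object and all objects that intersect it lie in one disk of radius $3\beta$. Each has area at least $\pi$, and no point is covered more than $\rho$ times. Hence $\Delta+1\le9\beta^2\rho$. Apply Theorem 13. ∎

**Theorem 15.** *Fix a constant $C>0$. Let the centres of $n$ unit disks be drawn independently, each from a distribution whose density is everywhere at most $(C\log n)/n$. With probability at least $1-1/n$, barrier resilience can be solved exactly in polynomial time for every choice of $s$ and $t$.*

*Proof.* Condition on the centre of one disk. Each other disk intersects it independently, with probability at most $(4\pi C\log n)/n$. By a Chernoff bound, it intersects $O(\log n)$ disks with probability at least $1-1/n^2$. A union bound gives $\Delta=O(\log n)$ with probability at least $1-1/n$. Apply Theorem 13. ∎

## References

1. H. Alt, S. Cabello, P. Giannopoulos and C. Knauer. Minimum cell connection in line segment arrangements. *Int. J. Comput. Geom. Appl.* 27(3):159–176.
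2. B. S. Baker. Approximation algorithms for NP-complete problems on planar graphs. *J. ACM* 41(1), 1994.
3. S. Bereg and D. Kirkpatrick. Approximating barrier resilience in wireless sensor networks. *ALGOSENSORS*, 2009.
4. S. Cabello and É. Colin de Verdière. Hardness of minimum barrier shrinkage and minimum installation path. arXiv:1910.04228.
5. S. Cabello and P. Giannopoulos. The complexity of separating points in the plane. *Algorithmica* 74(2), 2016.
6. D. Y. C. Chan and D. Kirkpatrick. Multi-path algorithms for minimum-colour path problems with applications to approximating barrier resilience. *Theor. Comput. Sci.* 553, 2014.
7. J. Chen, Y. Liu and S. Lu. An improved parameterized algorithm for the minimum node multiway cut problem. *Algorithmica* 55(1), 2009.
8. E. Eiben, J. Gemmell, I. Kanj and A. Youngdahl. Improved results for minimum constraint removal. *AAAI*, 2018.
9. E. Eiben and D. Lokshtanov. Removing connected obstacles in the plane is FPT. *SoCG*, 2020. arXiv:2002.01218.
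10. M. Grötschel, L. Lovász and A. Schrijver. *Geometric Algorithms and Combinatorial Optimization*. Springer, 1988.
11. M. Korman, M. Löffler, R. I. Silveira and D. Strash. On the complexity of barrier resilience for fat regions and bounded ply. *Comput. Geom.* 72, 2018. arXiv:1302.4707.
12. N. Kumar, D. Lokshtanov, S. Saurabh and S. Suri. A constant factor approximation for navigating through connected obstacles in the plane. *SODA*, 2021.
13. N. Kumar, D. Lokshtanov, S. Saurabh, S. Suri and J. Xue. Point separation and obstacle removal by finding and hitting odd cycles. *SoCG*, 2022. arXiv:2203.08193.
14. S. Kumar, T. H. Lai and A. Arora. Barrier coverage with wireless sensors. *MobiCom*, 2005.
15. J. Lynch and J. Spalding-Jamieson. Subquadratic approximation algorithms for separating two points with objects in the plane. arXiv:2507.22293.
16. D. Marx. Parameterized graph separation problems. *Theor. Comput. Sci.* 351(3), 2006.
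17. B. Reed, K. Smith and A. Vetta. Finding odd cycle transversals. *Oper. Res. Lett.* 32(4), 2004.
18. J. H. Reif. Minimum $s$-$t$ cut of a planar undirected network in $O(n\log^2(n))$ time. *SIAM J. Comput.* 12(1), 1983.
19. J. Spalding-Jamieson and A. M. Naredla. Separating two points with obstacles in the plane: Improved upper and lower bounds. *ESA*, 2025. arXiv:2504.17289.
20. K.-C. R. Tseng and D. Kirkpatrick. On barrier resilience of sensor networks. *ALGOSENSORS*, 2011.
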